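\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sK}{\mathscr K}
\newcommand{\Po}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
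\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf Gaussian fluctuations and the full range of moderate deviations in unitary invariant ensembles with singular or rough potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
\noindent{\small{\bf Abstract.}
We prove a central limit theorem, with a Berry--Esseen bound uniform in $k$, for the $k$-th eigenvalue of the unitary invariant ensemble with an arbitrary real analytic potential. The equilibrium measure may have several cuts, and its density may vanish to any order at edges or interior points. In the bulk we obtain Gaussian fluctuations for potentials which are merely continuous, assuming only that the equilibrium density is locally positive and continuous. In both settings we prove multi-dimensional limit theorems and determine the moderate deviations on all scales between the central limit theorem and large deviations. The proofs use potential theory and require no Riemann--Hilbert analysis.}
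\end{quote}

\section{Introduction and main results}

Let $V:\R\to\R$ be continuous, with $V(x)/\log(1+x^2)\to\infty$ as $|x|\to\infty$. The unitary invariant ensemble with potential $V$ is the law on $n\times n$ Hermitian matrices with density proportional to $e^{-n\tr V(H)}$. Its ordered eigenvalues $x_1<\dots<x_n$ have density proportional to
\begin{equation}\label{ens}
\prod_{i<j}|x_i-x_j|^2\prod_{i=1}^n e^{-nV(x_i)}.
\end{equation}
The subject of this paper is the distribution of a single eigenvalue $x_k$, or equivalently of the counting function $\cN(t)=\#\{i:x_i\le t\}$.

For the Gaussian Unitary Ensemble (GUE), Gustavsson \cite{G05} showed that $x_k$ is asymptotically normal when $k$ and $n-k$ both diverge. Zhang \cite{Z} extended this to Freud-type and uniformly convex analytic potentials, and Lubinsky \cite{L16} treated the bulk for wider classes of fixed and varying exponential weights. For one-cut regular analytic potentials, Bourgade, Mody and Pain \cite{BMP22} proved the theorem for all $\beta$-ensembles; see also \cite{BEY14}. Exponential moments of $\cN(t)$ with bounded parameter are known precisely in the one-cut regular case \cite{C19}, also near the edge \cite{CFLW21}, and at fixed bulk points in the multi-cut regular case \cite{CFWW}. For singular edges, the partition function was studied recently in \cite{DDL26}. Mesoscopic linear statistics with smooth test functions are treated in \cite{BD16,La18}, starting from asymptotics of the recurrence coefficients or of the kernel.

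Moderate deviations of $x_k$ were obtained in \cite{DE13,DE13.2} for the GUE and Wigner matrices, and in \cite{Z} for the two classes above. In the bulk, these results reach $o(\sqrt{\log n})$ standard deviations, whereas large deviations begin at about $n/\sqrt{\log n}$ standard deviations. For the number of positive GUE eigenvalues, the Coulomb gas computation of \cite{MNSV09} predicts that an intermediate deviation $m$ has probability about $\exp(-\pi^2m^2/\log(n/m))$. On the circle, the corresponding theorem for Haar unitary matrices was derived in \cite{HKO01} from an exact formula; see \cite{CMNN26} for Gaussian moderate deviations in circular $\beta$-ensembles.

We go beyond these results in three directions. We remove all regularity assumptions on analytic potentials. In the bulk we remove smoothness and every global assumption on the equilibrium measure. Finally, we cover the whole range of moderate deviations, which to our knowledge had not been done even for the GUE.

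Let $\mu$ be the equilibrium measure, that is, the probability measure minimizing $\iint\log|s-t|^{-1}d\mu(s)d\mu(t)+\int Vd\mu$. Let $S$ be its support, $G(t)=\mu((-\infty,t])$ and $U(z)=\int\log|z-s|\,d\mu(s)$. By \cite[Chapter I]{ST97}, $S$ is compact, $U$ is continuous on $\C$, and for some constant $l$,
\begin{equation}\label{EL}
W:=V+l-2U\ge0\ \text{ on }\R,\qquad W=0\ \text{ on }S.
\end{equation}
We consider two classes of potentials.

\smallskip
(P) {\it Power-type potentials.} The set $S$ is a finite union of nondegenerate intervals, and on $S$ the measure $\mu$ has a density
\[
\rho(x)=h(x)\prod_{b\in\cE}|x-b|^{\alpha_b}.
\]
Here $\cE$ is finite, $\partial S\subset\cE\subset S$, $\alpha_b\ge0$, and $h$ is positive and H\"older continuous on $S$. Moreover, $W(x)\ge c|x-b|^{\alpha_b+1}$ for $x\notin S$ near each $b\in\partial S$.

\smallskip
(C) {\it Continuous potentials.} The measure $\mu$ has a positive continuous density $\rho$ in a neighborhood of a compact interval $I$. Nothing further is assumed.

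\begin{remark}\label{rem-class}
{\it Every real analytic $V$ satisfies} (P). Indeed, by \cite{DKM98}, $S$ is a finite union of intervals, and the analytic function
\[
q(x)=\frac{V'(x)^2}4-\int\frac{V'(x)-V'(s)}{x-s}\,d\mu(s)
\]
equals $-\pi^2\rho^2$ on $S$ and $(W'/2)^2$ off $S$. Take for $\cE$ the zeros of $q$ in $S$, and for $2\alpha_b$ their multiplicities.

Fix $C_0$ such that $S\subset[1-C_0,C_0-1]$ and $W(x)\ge2+2\log|x|$ for $|x|\ge C_0$. Under (P), our constants depend only on $C_0$ and on bounds for the data in (P), so $V$ may vary with $n$ if these are uniform. This covers the Freud-type potentials of \cite{Z}. For them, $\rho=\frac1{2\pi}h_n\sqrt{1-x^2}$ on $S=[-1,1]$ and $|W'|=h_n\sqrt{x^2-1}$ off $S$, where $h_n\ge h_0>0$ is a polynomial with bounded degree and coefficients \cite[Section 5]{DKMVZ99}.
\end{remark}

Write $B(t,r)=[t-r,t+r]$. For $t\in S$ and $1\le m\le n$, set
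\begin{gather*}
\kappa(t)=\dist(t,\R\setminus S),\qquad
\ell(t,m)=\min\{r:n\mu(B(t,r))\ge m\},\qquad \ell(t)=\ell(t,1),\\
L(t,m)=\log\Big(2+\frac{\kappa(t)}{\ell(t,m)}\Big),\qquad
\Gamma(t,t')=\log\Big(2+\frac{\kappa(t)+\kappa(t')}{|t-t'|+\ell(t)+\ell(t')}\Big).
\end{gather*}
The classical location of $x_k$ is $t_k=\min\{t:G(t)=k/n\}$. We put $L_k=L(t_k,1)$, and denote by $\Phi$ the standard normal distribution function.

\begin{theorem}[Whole spectrum]\label{T1}
Assume {\rm(P)}, and set
\[
X_k=\frac{nG(x_k)-k}{\sqrt{L_k/(2\pi^2)}}.
\]

$(i)$ There is $C$ such that, for all $n$ and all $1\le k\le n$,
\[
\sup_{\xi\in\R}|\PP(X_k\le\xi)-\Phi(\xi)|\le \frac C{\sqrt{L_k}}.
\]

$(ii)$ Let $k_i=k_i(n)$, $1\le i\le p$, be such that $L_{k_i}\to\infty$ and the limits
$\Lambda_{ij}=\lim\Gamma(t_{k_i},t_{k_j})/\sqrt{L_{k_i}L_{k_j}}$
exist. Then $(X_{k_1},\dots,X_{k_p})\to N(0,\Lambda)$ in distribution.
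\end{theorem}

\begin{corollary}\label{C1}
Assume {\rm(P)}.

$(i)$ {\rm(Bulk and edge cases.)} Suppose either that $t_k$ stays away from $\cE$, and put $j=n$; or that $t_k\to b\in\partial S$ and $j:=|k-nG(b)|\to\infty$. Then
\begin{equation}\label{Yn}
Y_n:=\frac{n\rho(t_k)(x_k-t_k)}{\sqrt{\log j/(2\pi^2)}}\to N(0,1)\quad\text{in distribution}.
\end{equation}

$(ii)$ {\rm(Interior zeros.)} Suppose that $\rho(x)\sim A|x-b|^\alpha$ at an interior point $b$ of $S$, and that $k=nG(b)+O(1)$. Then, with $\xi$ standard normal,
\[
\Big(\frac{\sqrt2\,\pi An}{\sqrt{(1+\alpha)\log n}}\Big)^{\frac1{1+\alpha}}(x_k-b)\to\operatorname{sgn}(\xi)|\xi|^{\frac1{1+\alpha}}\quad\text{in distribution}.
\]
\end{corollary}

\begin{remark}
Thus Gustavsson's normalization does not depend on the order of vanishing at the edge, while at an interior zero the limit law of $x_k$ is not Gaussian. The extra restriction on the spacing of the indices in the Freud-type edge theorem of \cite{Z} is absent from Theorem \ref{T1}. In \cite{G05,Z} the edge theorem is written with $t_k$ replaced by its leading-order approximation. The difference is $O((j/n)^{4/3})$, which is negligible for $j=O(n^{2/5})$ but in general not for much larger $j$. We therefore keep $t_k$.
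\end{remark}

Under (C) we center at the point $\bar t_k$ defined by $\E\cN(\bar t_k)=k$. Since $\E\cN/n\to G$ uniformly \cite{J98}, we have $\bar t_k-t_k\to0$ when $t_k\in I$. We do not claim that $t_k$ itself is an admissible centering in this generality.

\begin{theorem}[Continuous potentials]\label{T2}
Assume {\rm(C)}. Let $t_{k_i}\in I$, $1\le i\le p$, and suppose that the limits $\theta_{ij}=\lim\log(1+|k_i-k_j|)/\log n$ exist. Then, in distribution,
\[
\Big(\frac{n\rho(t_{k_i})(x_{k_i}-\bar t_{k_i})}{\sqrt{\log n/(2\pi^2)}}\Big)_{1\le i\le p}\to N(0,\Lambda),\qquad \Lambda_{ij}=1-\theta_{ij}.
\]
\end{theorem}

We turn to moderate deviations. The notation $LDP(s_n,J)$ stands for the large deviation principle with speed $s_n$ and good rate function $J$, as defined in \cite{DZ98}.

\begin{theorem}[Moderate deviations]\label{T3}
$(i)$ Assume {\rm(P)}. Let $k=k(n)$ and $m=m(n)\in[1,n]$ satisfy $L(t_k,m)\to\infty$ and $m^2/L(t_k,m)\to\infty$. Then
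\[
\frac{nG(x_k)-k}{m}\quad\text{satisfies the}\quad LDP\Big(\frac{2\pi^2m^2}{L(t_k,m)},\frac{x^2}2\Big).
\]

$(ii)$ Assume {\rm(C)}. Let $t_k\in I$ and $\sqrt{\log n}\ll m\ll n$. Then
\[
\frac{n\rho(t_k)(x_k-\bar t_k)}m\quad\text{satisfies the}\quad LDP\Big(\frac{2\pi^2m^2}{\log(n/m)},\frac{x^2}2\Big).
\]
\end{theorem}

In the bulk and edge cases of Corollary \ref{C1}, the hypotheses of $(i)$ amount to $\sqrt{\log j}\ll m\ll j$, and $L(t_k,m)=\log(j/m)+O(1)$.

\begin{corollary}\label{C2}
Let $Y_n$ and $j$ be as in Corollary \ref{C1} $(i)$. If $\gamma_n\to\infty$ and $\log\gamma_n/\log j\to\theta\in[0,1)$, then $\gamma_n^{-1}Y_n$ satisfies the $LDP\big(\gamma_n^2,\frac{x^2}{2(1-\theta)}\big)$.
\end{corollary}

So the rate function $x^2/2$, obtained in \cite{DE13,DE13.2,Z} for $\gamma_n\ll\sqrt{\log j}$, persists for all $\gamma_n=j^{o(1)}$ and fails at every power $j^\theta$ with $0<\theta<1$.

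As in \cite{G05}, we pass from $x_k$ to $\cN(t)$, whose asymptotic normality goes back to \cite{CL95,S00}. The difficulty is to find its mean and variance without asymptotics for the orthogonal polynomials. We use the standard deviation $D(z)$ of $\tr\frac{H-\bar z}{H-z}$. For every weight, $D$ is superharmonic and at most $1$, and near equality forces the Christoffel--Darboux kernel to have the same mean square as the sine kernel. It is enough to prove $D\approx1$ at a microscopic distance from the real axis, because the minimum principle carries this to larger scales. The argument tolerates large exponential tilts of the weight, and this gives Theorem \ref{T3}.

Several ingredients have precedents. Variance bounds from low-rank commutators appear in \cite{BD14}. The equality $D=1$ is a form of the reflectionless condition of spectral theory, cf.\ \cite{R11}, and Weyl functions are used to prove local universality in \cite{ELS}. Deducing local behavior from sharp bounds on Christoffel functions is the method of \cite{T00,LL08}. The discretization by barycenters in the Appendix follows \cite{T94,TV15}.

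Section \ref{S2} collects facts valid for all weights. Sections \ref{S3}--\ref{S5} deal with power-type potentials: they contain the kernel estimates, the proof of Theorem \ref{T1} and the proof of Theorem \ref{T3} $(i)$, in this order. Continuous potentials are treated in Section \ref{S6}. Two technical lemmas are proved in the Appendix.

\smallskip
{\bf Notation.} The letters $C,c$ denote positive constants independent of $n$, and $n$ is assumed large. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\ll g$ if $f/g\to0$. For an interval $J$, $\#J$ is the number of eigenvalues in $J$, and $qJ$ is the concentric interval of length $q|J|$. Points of the upper half-plane $\C^+$ are written $z=x+iy$, and $\Po_y(x)=y/(\pi(x^2+y^2))$.

\section{Potential-theoretic approach}\label{S2}

Put $\nu=n\mu$ and $\vf=nU$. The function $g(z)=\int\log(z-s)\,d\nu(s)$ is holomorphic in $\C^+$, continuous up to $\R$, and has real part $\vf$. We consider the weights
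\[
w=w_0e^{\psi},\qquad w_0=e^{-n(V+l)}=e^{-2\vf-nW},
\]
with $\psi$ real and bounded. The symbols $\E_\psi$, $\Var_\psi$, $\Cov_\psi$ refer to \eqref{ens} with $w$ in place of $e^{-nV}$. The subscript is dropped when $\psi=0$.

Let $\cP\subset L^2(w)$ be the space of complex polynomials of degree less than $n$, and let $\Pi$ be the orthogonal projection onto $\cP$. In terms of the orthonormal polynomials $p_j$, its kernel is
\[
K(z,z')=\sum_{j<n}p_j(z)p_j(z')=a_n\frac{p_n(z)p_{n-1}(z')-p_{n-1}(z)p_n(z')}{z-z'},\qquad a_n>0.
\]
The eigenvalues form a determinantal process with kernel $\sK(x,x')=K(x,x')\sqrt{w(x)w(x')}$, see \cite{D99}. Hence, for bounded complex $f$,
\begin{equation}\label{var}
\Var_\psi\sum_i f(x_i)=\|(1-\Pi)f\Pi\|_{HS}^2=\frac12\iint|f(x)-f(x')|^2\sK(x,x')^2dx\,dx'.
\end{equation}
The middle term is the squared Hilbert--Schmidt norm of the map $\cP\to L^2(w)/\cP$, $Q\mapsto fQ$. Passing from $w_0$ to $w$ multiplies the squared norms on both spaces by factors between $e^{\inf\psi}$ and $e^{\sup\psi}$. With $\osc\psi=\sup\psi-\inf\psi$, this gives
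\begin{equation}\label{stab}
e^{-\osc\psi}\Var\sum f(x_i)\le\Var_\psi\sum f(x_i)\le e^{\osc\psi}\Var\sum f(x_i).
\end{equation}
For real $f$ and $F=\sum f(x_i)$, Taylor's formula gives
\begin{equation}\label{lap}
\log\E e^{F-\E F}=\int_0^1(1-s)\Var_{sf}F\,ds.
\end{equation}

For real symmetric $2\times2$ matrices let $\langle X,X'\rangle=\frac12(X_{11}X'_{22}+X_{22}X'_{11})-X_{12}X'_{12}$, so that $\langle X,X\rangle=\det X$. This form is invariant under congruence by $SL_2(\R)$. On positive semidefinite matrices it is nonnegative and monotone. Define
\[
\sigma(x)=2\pi a_nw(x)\begin{pmatrix}p_n^2&p_np_{n-1}\\p_np_{n-1}&p_{n-1}^2\end{pmatrix}(x),\qquad \Sigma(J)=\int_J\sigma(x)\,dx.
\]
Then
\begin{equation}\label{Ksig}
\sK(x,x')^2=\frac{\langle\sigma(x),\sigma(x')\rangle}{2\pi^2(x-x')^2}.
\end{equation}
Our main objects are $Z(t)=\E_\psi\cN(t)-nG(t)$ and, for $z\in\C^+$,
\[
A(z)=(\Po_y*\sigma)(x),\qquad D(z)=\sqrt{\det A(z)},\qquad \lambda(z)=\log\big(4\pi yK(z,\bar z)\big)-2\vf(z).
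\]

\begin{lemma}\label{L-D}
The functions $D$ and $\lambda$ are superharmonic in $\C^+$. With $u_z(s)=(s-\bar z)/(s-z)$,
\begin{gather}
0<D(z)=\|(1-\Pi)u_z\Pi\|\le1,\label{D1}\\
\Big|\int\frac{dZ(s)}{s-z}+\partial_z\lambda(z)\Big|\le\frac{\sqrt{1-D(z)^2}}{2y}.\label{stj}
\end{gather}
\end{lemma}

\begin{proof}
The matrix $A$ is harmonic and positive definite, and $\sqrt{\det}$ is concave on such matrices. So $D$ is superharmonic. Next, $yK(z,\bar z)=a_n|p_{n-1}|^2\im(p_n/p_{n-1})$, and $p_{n-1}$ has only real zeros. So $\lambda$ is the sum of a harmonic function and the logarithm of a positive harmonic function.

Since $|u_z(s)-u_z(s')|=2y|s-s'|/(|s-z||s'-z|)$, formulas \eqref{var} and \eqref{Ksig} give $\|(1-\Pi)u_z\Pi\|^2_{HS}=\det A(z)$. If $Q\in\cP$ vanishes at $z$, then $u_zQ\in\cP$. Hence this operator has rank one, and \eqref{D1} follows from $|u_z|=1$ on $\R$.

Put $q=K(\cdot,\bar z)/K(z,\bar z)$, so that $Q\mapsto Q(z)q$ is the orthogonal projection of $\cP$ onto $\C q$. By the above, $\|\Pi u_zq\|=\sqrt{1-D^2}\,\|q\|$. Define operators on $\cP$ by $T Q=\Pi u_zQ$ and $T_0Q=u_z(Q-Q(z)q)$. Their difference has rank at most one and norm $\sqrt{1-D^2}$. In the basis $(s-z)^j$, $0\le j<n$, the diagonal entries of $T_0$ are $-2iyq'(z),1,\dots,1$. Thus
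\[
\tr T_0=n-1-2iy\,\partial_z\log K(z,\bar z),\qquad \tr T=n+2iy\int\frac{\sK(s,s)}{s-z}ds.
\]
Subtracting, and using $\partial_z\log y=1/(2iy)$ and $2\partial_z\vf=g'$, we obtain \eqref{stj}.
\end{proof}

\begin{lemma}\label{L-HS}
Let $f$ be real, smooth and supported in $[-a,a]$. With $C$ depending only on $\|f\|_{C^3}$,
\[
\Big|\int f\Big(\frac{s-t}r\Big)dZ(s)\Big|\le\frac C{r^2}\int_0^r\int_{B(t,ar)}\big(|\lambda|+\sqrt{1-D^2}\big)(x+iy)\,dx\,dy.
\]
\end{lemma}

\begin{proof}
By scaling take $t=0$ and $r=1$. Let $\tilde f(z)=(f(x)+iyf'(x))\eta(y)$, where $\eta$ is an even cutoff function supported in $(-1,1)$ and equal to $1$ near $0$. The Helffer--Sj\"ostrand formula reads
\[
\int f\,dZ=\frac2\pi\re\iint_{\C^+}\partial_{\bar z}\tilde f(z)\int\frac{dZ(s)}{s-z}\,dx\,dy.
\]
We have $|\partial_{\bar z}\tilde f|\le Cy$ and $|\partial_z\partial_{\bar z}\tilde f|\le C$. Insert \eqref{stj} and integrate the term $\partial_z\lambda$ by parts. There is no boundary term, since for fixed $n$ the function $\lambda-\log y$ is locally bounded up to $\R$.
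\end{proof}

The deviation of $\sK^2$ from the mean square of the sine kernel is measured by
\[
\Theta(t,r)=r^{-2}\sup_{J,J'}\big|\langle\Sigma(J),\Sigma(J')\rangle-|J||J'|\big|,
\]
where $J,J'$ run over the subintervals of $B(t,r)$. Since $\Sigma(B(t,r))\le2\pi rA(t+ir)$, we get from \eqref{D1}
\begin{equation}\label{univ}
\det\Sigma(B(t,r))\le4\pi^2r^2,\qquad\Theta(t,r)\le4\pi^2 .
\end{equation}

\begin{lemma}\label{L-Th}
Let $0<y\le r$ and $\ve=\int(1-D(x+iy))\Po_r(x-t)\,dx$. Then $\Theta(t,r)\le C\sqrt{\ve+y/r}$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
After a congruence we may assume that $A(t+i(r+y))$ is a multiple of the identity $\mathrm{Id}$. The multiple is at most $1$. Let $\tau=\frac12\tr A\ge D$. On the line at height $y$, the mean of $\tau$ with respect to $\Po_r(x-t)dx$ is at most $1$, so the mean of $\tau-D$ is at most $\ve$. The eigenvalues of $A$ are $\tau\pm\sqrt{\tau^2-D^2}$, whence
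\[
\|A-\mathrm{Id}\|\le(\tau-D)+(1-D)+\sqrt{2\tau(\tau-D)}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
\int_{B(t,2r)}\|A(x+iy)-\mathrm{Id}\|\,dx\le Cr\sqrt\ve.
\end{equation}
Let $J\subset B(t,r)$ be an interval, and let $E$ be the $\sqrt{yr}$-neighborhood of its endpoints. Off $E$ we have $|\Po_y*\one_J-\one_J|(x)\le C\sqrt{yr}\,\Po_{r+y}(x-t)$, and $\int\Po_{r+y}(x-t)\tr\sigma(x)\,dx\le2$. On $E$ we have $\Po_y*\one_E\ge1/4$, so by \eqref{L1},
\[
\tr\Sigma(E)\le4\int_E\tr A(x+iy)\,dx\le C(\sqrt{yr}+r\sqrt\ve).
\]
As $\int(\Po_y*\one_J)\sigma=\int_JA(x+iy)dx$, these bounds and \eqref{L1} give $\Sigma(J)=|J|\,\mathrm{Id}+O(r\sqrt{\ve+y/r})$. The claim follows.
\end{proof}

Finally, we split the covariance of the counting function into scales. Set
\[
\cT(t,R)=\iint_{x<t<x'}\frac{\langle\sigma(x),\sigma(x')\rangle}{\max(R,x'-x)^2}\,dx\,dx'.
\]

\begin{lemma}\label{L-cov}
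Let $d=t'-t\ge0$. There is a function $\omega\ge0$ such that
\[
2\pi^2\Cov_\psi(\cN(t),\cN(t'))=\int_d^\infty\omega(r)\frac{dr}r,\qquad\omega(r)=\Big(1-\frac dr\Big)^3+O(\Theta(t,r)).
\]
For any $R>0$, the range $r>R$ contributes at most $3\cT(t,R)$ to the integral, and the range $r<R$ at most $2\pi^2\E_\psi\#B(t,R)$.
\end{lemma}

\begin{proof}
By \eqref{var}, the covariance is the integral of $\sK^2$ over $x<t$, $x'>t'$. Use \eqref{Ksig} and the identity
\[
(x'-x)^{-2}=6\iint_{a<x,\ a'>x'}(a'-a)^{-4}da\,da'.
\]
With $a=t-v$ and $a'=a+r$, we obtain the formula with
\[
\omega(r)=6r^{-3}\int_0^{r-d}\big\langle\Sigma([t-v,t]),\Sigma([t',t+r-v])\big\rangle\,dv.
\]
Both intervals lie in $B(t,r)$, which gives the estimate for $\omega$. In the identity, the part $a'-a>R$ is at most $3\max(R,x'-x)^{-2}$, and the part $a'-a<R$ is at most $(x'-x)^{-2}\one_{x'-x<R}$. It remains to use $\int\sK(x,x')^2dx'=\sK(x,x)$.
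\end{proof}

\section{Asymptotics of Christoffel--Darboux kernels}\label{S3}

The functions $D$ and $\lambda$ are unchanged by an increasing affine change of variable, provided that $w$ and $e^{-2\vf}$ are multiplied by the same constant. Also, $D$ is unchanged if a constant is added to $\psi$. The {\it local coordinate at} $x_0$ is $n\rho(x_0)(x-x_0)$. The following lemma is stated in such a coordinate and uses neither (P) nor (C).

\begin{lemma}\label{L-micro}
There are absolute constants $Y_0,C$ with the following property. Let $Y\ge Y_0$, $T=Y^4$ and $2T\le N_1\le N/2$. Suppose that:

{\rm(a)} $\nu$ has a density on $[-2N,2N]$ with values in $[\frac12,2]$, and this density is within $1/T$ of $1$ on $[-T,T]$;

{\rm(b)} $\psi=0$ on $[-N_1,N_1]$, and $|\psi|\le N_1/T$ on $\R$;

{\rm(c)} $y|Q(z)|^2e^{-2\vf(z)}\le e^{N/T}\int|Q|^2w_0$ for all $Q\in\cP$ and $z\in\C^+$ with $|z|\le N$;

{\rm(d)} for each real $x$ with $|x|>N$ there is $\eta\in(0,1]$ such that
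\[
\log\frac{|x|}\eta+\int\log^+\frac\eta{|x-u|}\,d\nu(u)\le\frac NT\Big(1+\log\frac{|x|}N\Big).
\]
Then $|\lambda(iY)|\le C/Y$ and $1-D(iY)\le C/\sqrt Y$.
\end{lemma}

\begin{proof}
By \eqref{EL}, $w_0\le e^{-2\vf}$ everywhere, with equality on $[-2N,2N]$.

{\it Step 1: a nearly extremal polynomial.} Let $N_0=Y^3$, $\ve=Y^{-2}$ and
\[
d\nu'=d\nu-\ve\big(\one_{[-N_0,N_0]}+\one_{[-N_1,N_1]}+\one_{[-N,N]}\big)du.
\]
This is a positive measure of mass at most $n-1$. Let $\theta$ be its distribution function, normalized by $\theta(0)=0$, and put $\beta=Y\one_{[-T,T]}$. Let $Q_0$ be the monic polynomial with a zero at $u-i\beta(u)$ for each jump point $u$ of $\lfloor\theta\rfloor$. Then $\deg Q_0\le n$ and $Q_0(-iY)=0$. Write $k_z(u)=\log|z-u+i\beta(u)|$ and $\delta=\lfloor\theta\rfloor-\theta+\frac12$, so that $|\delta|\le\frac12$. We have
\[
\log\Big|\frac{Q_0(z)}{Q_0(0)}\Big|-\vf(z)+\vf(0)=E_1(z)+E_2(z)-E_2(0)-E_3(z),
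\]
where
\begin{gather*}
E_1(z)=\int(k_z-k_0)\,d\delta,\qquad
E_2(z)=\int_{-T}^T\log\frac{|z-u+iY|}{|z-u|}\,d\nu'(u),\\
E_3(z)=\int\log\Big|1-\frac zu\Big|\,d(\nu-\nu')(u).
\end{gather*}

For $\im z\ge0$, the integrand of $E_2$ is nonnegative and has Lebesgue integral $\pi Y$ over $\R$. For $z\in\{0,iY\}$, its integral over $|u|>T$ is $O(Y^2/T)$. The density of $\nu'$ on $[-T,T]$ is $1+O(\ve)$. Hence $E_2\le\pi Y+C/Y$ on $\R$, while $E_2(0)$ and $E_2(iY)$ equal $\pi Y+O(1/Y)$.

For real $x$ we have $\int_{-a}^a\log|1-x/u|\,du=a\gamma(|x|/a)$, where
\[
\gamma(s)=(1+s)\log(1+s)+(1-s)\log|1-s|.
\]
This function is nonnegative, and $\gamma(s)\ge1+\log s$ for $s\ge1$. Therefore
\begin{equation}\label{E3}
E_3(x)\ge\sum_{a\in\{N_0,N_1,N\}}\ve a\Big(1+\log\frac{|x|}a\Big)\one_{|x|>a}.
\end{equation}
Also $E_3(iY)\le3\pi\ve Y=3\pi/Y$.

To estimate $E_1$, first let $z=iY$ or $z\in[-N_0,N_0]$, and put $f=k_z-k_0$. Integrate by parts on $[-T,T]$ and on the two remaining half-lines. The boundary terms and the half-lines contribute $O(N_0/T)$. On $(-T,T)$ we have
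\[
|f'|\le2/Y,\qquad \int|f''|\le C/Y,\qquad \int|f'|\le C\log Y.
\]
There, $\delta=(\chi\circ\theta)'+O(\ve)$, where $\chi$ is a bounded primitive of $\lfloor s\rfloor-s+\frac12$. A second integration by parts gives $|E_1(z)|\le C(Y^{-1}+\ve\log Y+N_0/T)\le C/Y$.

Next let $x$ be real with $|x|>N_0$, and let $\eta\in(0,1]$. Put $\tilde k=\max(k_x,\log\eta)$, so that $0\le\tilde k(u)-k_x(u)\le\log^+(\eta/|x-u|)$. On $|u|\le2|x|$, the functions $\tilde k$ and $k_0$ have at most four intervals of monotonicity and take values in $[\log\eta,\log(4|x|)]$. On $|u|\ge2|x|$, their difference has variation $O(1)$ and vanishes at infinity. Thus
\[
E_1(x)\le\int(\tilde k-k_0)\,d\delta+\int(\tilde k-k_x)\,d\nu'
\le C\log\frac{|x|}\eta+\int\log^+\frac\eta{|x-u|}\,d\nu(u).
\]
For $N_0<|x|\le N$ take $\eta=1$. By (a) the bound is $C\log|x|$, which is dominated by the term $a=N_0$ of \eqref{E3}, because $\ve N_0=Y$. For $|x|>N$ it is dominated by the term $a=N$, by (d) and $\ve=Y^2/T$. By (b), the term $a=N_1$ dominates $\psi(x)/2$.

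Normalize $Q_0$ so that $|Q_0(0)|=e^{\vf(0)}$. We have shown that
\[
|Q_0|^2w\le1+C/Y\ \text{ on }\R,\qquad |Q_0(iY)|e^{-\vf(iY)}\ge1-C/Y.
\]
The polynomial $Q(z)=Q_0(z)/(z+iY)$ lies in $\cP$, and $\|Q\|^2\le(1+C/Y)\pi/Y$. Since $K(iY,-iY)\ge|Q(iY)|^2/\|Q\|^2$, we get
\begin{equation}\label{lam-low}
\lambda(iY)\ge-C/Y.
\end{equation}

{\it Step 2: an upper bound in a half-disc.} Let $F$ be holomorphic in $\C^+$ and continuous up to $\R$. Suppose that $\int_{-a}^a|F|^2\le1$, and that $\im\zeta\,|F(\zeta)|^2\le e^{b}$ for $|\zeta|=a$, where $b\ge0$. We claim that
\begin{equation}\label{two}
y|F(z)|^2\le Ce^{Cby/a}\qquad\text{for }|z|\le a/2.
\end{equation}
Indeed, $\log(y|F(z)|^2)$ is at most the integral of $\log(y|F(\zeta)|^2)$ against the harmonic measure of the half-disc at $z$. On the diameter this measure has density at most $1/(\pi y)$, and we use $\log s\le s$. On the arc its density is at most $Cy/a^2$, and the integrand is at most $b+\log(a/\im\zeta)$.

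Apply \eqref{two} to $F=Qe^{-g}$, $Q\in\cP$, with $a=N$. By (c), $y|F(z)|^2\le Ce^{Cy/T}\int|Q|^2w_0$ for $|z|\le N/2$. Now let $\int|Q|^2w=1$. By (b), $y|F|^2\le e^{CN_1/T}$ on $|z|=N_1$. A second application of \eqref{two}, with $a=N_1$, gives $y|F(z)|^2\le C$ for $|z|\le T$.

{\it Step 3: conclusion.} The functions
\[
f_\pm(x)=\sqrt{Y/\pi}\;\frac{e^{g(x)}}{x\pm iY}\,\one_{[-T,T]}(x)
\]
have the same norm in $L^2(w)$, at most $1$, and $u_{iY}f_+=f_-$. Apply Cauchy's theorem to $F(\zeta)/(\zeta\mp iY)$ in the half-disc of radius $T$. By Step 2, the arc contributes $O(T^{-1/2})$. So for unit vectors $Q\in\cP$,
\[
(Q,f_+)=2i\sqrt{\pi Y}\,F(iY)+O(Y^{-3/2}),\qquad (Q,f_-)=O(Y^{-3/2}).
\]
Taking suprema over $Q$ gives $\|\Pi f_+\|=e^{\lambda(iY)/2}+O(Y^{-3/2})$ and $\|\Pi f_-\|=O(Y^{-3/2})$. The first relation gives $\lambda(iY)\le C/Y$. With \eqref{lam-low}, it also gives $\|\Pi f_+\|\ge1-C/Y$, and hence $\|(1-\Pi)f_+\|\le C/\sqrt Y$. By \eqref{D1},
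\[
D(iY)\ge\|(1-\Pi)u_{iY}\Pi f_+\|\ge\|f_-\|-\|\Pi f_-\|-\|(1-\Pi)f_+\|\ge1-C/\sqrt Y.\qedhere
\]
\end{proof}

{\it From here to the end of Section \ref{S5} we assume} (P). Put $M=1+\sum_b\alpha_b$ and $d_\cE(x)=\dist(x,\cE)$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{L-geo}
$(i)$ If $J$ is an interval with $|J\cap S|\ge c|J|$, then $\sup_{qJ}\rho\le Cq^{M-1}\mu(J)/|J|$ for $q\ge1$. In particular, $\mu(qJ)\le Cq^M\mu(J)$. The latter bound holds for every $J$ centered in $S$.

$(ii)$ For every interval $J$ and $q\ge1$, we have $\mu(qJ)\ge\min(1,cq\mu(J))$.

$(iii)$ For $t\in S$ and $1\le m'\le m\le n$, we have $cm'/m\le\ell(t,m')/\ell(t,m)\le1$.

$(iv)$ Fix $C_1$. If $L(t,m)$ is large enough and $n|G(t')-G(t)|\le C_1m$, then
\[
|t'-t|\le C\ell(t,m)\le\kappa(t)/2,\qquad \ell(t',m)\asymp\ell(t,m).
\]
Consequently, $L(t',m')=L(t,m)+O(1+\log(m/m'))$ for $1\le m'\le m$.
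\end{lemma}

\begin{lemma}\label{L-apr}
$(i)$ For $Q\in\cP$ and $z\in\C\setminus S$,
\[
|Q(z)|^2e^{-2\vf(z)}\le\frac C{\min(1,\dist(z,S))}\int|Q|^2w_0 .
\]

$(ii)$ Let $\psi=0$, and let $x$ and $r$ stay bounded. If $\nu(B(x,r))\ge1$ and $0<y\le r$, then $|\lambda(x+iy)|\le C+C\log(r/y)$.

$(iii)$ Let $\psi=0$. If $x\in S$ and $0<y\le\kappa(x)$, then $\lambda(x+iy)\le C\sqrt{y/\kappa(x)}$.
\end{lemma}

Set $\Delta=1+\osc\psi$. Part $(i)$ implies
\begin{equation}\label{out}
\sK(x,x)\le\frac{Ce^{\Delta-nW(x)}}{\min(1,\dist(x,S))},\qquad x\notin S.
\end{equation}
In particular,
\begin{equation}\label{far}
\E_\psi\#\{|x|>C_0\}\le C\qquad\text{if }\Delta\le n.
\end{equation}
Let $\Omega=1-D$ if $\psi\ne0$, and $\Omega=\max(1-D,-\lambda)$ if $\psi=0$. By Lemma \ref{L-D}, $\Omega$ is nonnegative and subharmonic.

\begin{lemma}\label{L-win}
Let $x\in S$, $0<y\le R\le d_\cE(x)/2$ and $n\rho(x)y\ge1$. If $\psi$ is constant on $B(x,R)$, then
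\[
\Omega(x+iy)\le C\Big(\frac\Delta{n\rho(x)y}+\frac yR\Big)^c.
\]
\end{lemma}

\begin{proof}
On $B(x,R)$ we have $\rho\asymp\rho(x)$ and $\rho(u)/\rho(u')=1+O((|u-u'|/R)^c)$. By Lemmas \ref{L-geo} $(ii)$ and \ref{L-apr} $(ii)$, $\Omega\le C$ above this interval at heights between $1/(n\rho(x))$ and $2R$. So we may assume that $q=n\rho(x)y/\Delta$ is large and $y\le R/4$.

Let $y_0=q^{c_1}/(n\rho(x))\le y/2$, with $c_1$ small. For $x'\in B(x,R/2)$ we apply Lemma \ref{L-micro} in the local coordinate at $x'$, with
\[
Y=n\rho(x')y_0\asymp q^{c_1},\qquad N=2N_1=c_2n\rho(x')R\ge cq\Delta.
\]
If $c_1$ and $c_2$ are small, then $N\ge T^2$, and (a) and (b) hold after subtracting a constant from $\psi$. Condition (c) follows from Lemma \ref{L-apr} $(i)$. By Lemma \ref{L-geo} $(i)$, the density of $\nu$ in the local coordinate is at most $C(1+|u|/N)^M$. Hence (d) holds at a point $u$ with $\eta=(N/|u|)^M$.

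Thus $\Omega(x'+iy_0)\le Cq^{-c}$ for $x'\in B(x,R/2)$. Now apply the maximum principle in the upper half-disc with center $x+iy_0$ and radius $R/2$. On its arc $\Omega\le C$, and the arc has harmonic measure $O(y/R)$ at $x+iy$.
\end{proof}

The next proposition allows zeros of $\rho$ and a transition of $\psi$ inside the window.

\begin{proposition}\label{P-main}
Let $t\in S$, $0<r_0\le r\le R\le\kappa(t)$ and $\nu(B(t,r_0))\ge\Delta$. Suppose that $\psi$ is constant on each component of $B(t,R)\setminus B(t,r_0)$. Then
\[
\Theta(t,r)+\Omega(t+ir)\le C\Big(\frac{r_0}r+\frac rR\Big)^c.
\]
\end{proposition}

\begin{proof}
Let $\ve=(r_0/r+r/R)^{1/(3M+2)}$. By \eqref{univ} and Lemma \ref{L-apr} $(ii)$, we may assume that $\ve$ is small. Put $y=\ve^2r$. For $x\in B(t,r/\ve)$, two applications of Lemma \ref{L-geo} $(i)$ give
\begin{equation}\label{mass}
\nu(B(x,y))\ge c\ve^{3M}\nu(B(t,r))\ge c\ve^{3M}\Delta\, r/r_0\ge\Delta/\ve .
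\end{equation}
Call $x\in B(t,r/\ve)$ good if its distance to $\cE\cup\{t\}$ is at least $2\ve r$. For good $x$ we have $n\rho(x)y\asymp\nu(B(x,y))$, and $\psi$ is constant on $B(x,\ve r)$. Lemma \ref{L-win}, with radius $\ve r$, gives $\Omega(x+iy)\le C\ve^c$.

The real points which are not good have measure $O(\ve)$ with respect to $\Po_r(x-t)dx$. Hence Lemma \ref{L-Th} bounds $\Theta(t,r)$. For $\Omega(t+ir)$, use the maximum principle in the upper half-disc with center $t+iy$ and radius $r/\ve$. There $\Omega\le C$, by \eqref{mass} and Lemma \ref{L-apr} $(ii)$. The points $x+iy$ with $x$ good carry harmonic measure $1-O(\ve)$ at $t+ir$.
\end{proof}

\section{Gaussian fluctuations}\label{S4}

Fix $\delta_0>0$ so small that, for each $b\in\partial S$, the interval $B(b,4\delta_0)$ contains no other point of $\cE$, and the lower bound for $W$ in (P) holds in it.

\subsection{Expectation}

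\begin{proposition}\label{P-mean}
Uniformly in $t\in\R$, we have $\E\cN(t)=nG(t)+O(1)$.
\end{proposition}

\begin{proof}
Here $\psi=0$. Off $S$ the function $Z$ is increasing, and it vanishes at $\pm\infty$. So it suffices to take $t\in S$. Fix a smooth probability density supported in $(-1,1)$, and let $Z_r$ be the convolution of $Z$ with its dilate by $r$. A difference $Z_{r'}(t')-Z_{r''}(t'')$ is the integral of a smooth compactly supported function against $dZ$. Thus, if $\nu(B(t,r))\ge1$ and $r\le C$, Lemmas \ref{L-HS} and \ref{L-apr} $(ii)$ give
\begin{equation}\label{crude}
|Z_{r'}(t')-Z_r(t)|\le C\qquad\text{for } r'\asymp r,\ |t'-t|\le Cr.
\end{equation}
By \eqref{far}, $Z_1(-C_0-1)=O(1)$. Together with \eqref{crude}, this shows that
\begin{equation}\label{macro}
Z_{r'}(t')=O(1)\qquad\text{for }r'\asymp1,\ |t'|\le C.
\end{equation}
Write $\ell=\ell(t)$ and $\kappa=\kappa(t)$. The same two lemmas, applied to a test function $f\ge\one_{[-1,1]}$, and Lemma \ref{L-geo} $(i)$ give
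\begin{equation}\label{weg}
\E\#B(t,\ell)\le C.
\end{equation}
In particular, $|Z(t)-Z_\ell(t)|\le C$.

Let $\ell\le r\le\kappa/4$ and $x\in B(t,r)$. By Lemma \ref{L-geo} $(i)$, $cr/\ell\le\nu(B(x,2r))\le C(r/\ell(x))^M$, so $\ell(x)/r\le C(\ell/r)^{1/M}$. For $\ell(x)\le y\le r$, Proposition \ref{P-main} and Lemma \ref{L-apr} $(iii)$ give
\[
\big(|\lambda|+\sqrt{1-D^2}\big)(x+iy)\le C(\ell(x)/y+r/\kappa)^c.
\]
For $y<\ell(x)$, the left side is at most $C+C\log(\ell(x)/y)$. Hence, by Lemma \ref{L-HS},
\[
|Z_r(t)-Z_{r/2}(t)|\le C(\ell/r+r/\kappa)^c.
\]
These bounds have a bounded sum over dyadic $r\in[\ell,\kappa/4]$. With \eqref{crude}, we obtain $Z(t)=Z_{r_*}(t)+O(1)$, where $r_*=\max(\ell,\kappa/4)$.

If $r_*\ge\delta_0/10$, we conclude by \eqref{macro}. Otherwise $t$ is within $4r_*$ of some $b\in\partial S$, say a right endpoint, and $nr_*^{\alpha_b+1}\ge c\,\nu(B(t,r_*))\ge c$. By \eqref{crude}, $Z_{r_*}(t)=Z_{r_*}(b+2r_*)+O(1)$. By \eqref{out}, the variation of $Z$ on $[b+r_*,b+\delta_0]$ is at most
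\[
C\int_{r_*}^{\delta_0}\exp(-cnu^{\alpha_b+1})\frac{du}u\le C.
\]
So $Z_{r_*}(b+2r_*)=Z_{\delta_0/4}(b+\delta_0/2)+O(1)$, which is bounded by \eqref{macro}.
\end{proof}

\subsection{Variance}

We first show that scales larger than the distance to the edge contribute $O(1)$.

\begin{lemma}\label{L-tail}
Let $t\in S$, $\kappa=\kappa(t)$ and $\Delta\le\nu(B(t,\kappa))$. Suppose that $\psi$ is constant on each component of $\R\setminus B(t,\kappa/2)$. Then $\cT(\tau,\kappa/2)\le C$ for $\tau\in B(t,\kappa/2)$.
\end{lemma}

\begin{proof}
For each fixed $\delta>0$,
\begin{equation}\label{mactail}
\iint_{\R^2}\frac{\langle\sigma(x),\sigma(x')\rangle}{\max(\delta,|x-x'|)^2}\,dx\,dx'\le C_\delta.
\end{equation}
This follows from \eqref{univ} on $[-C_0,C_0]^2$, and from \eqref{Ksig} and \eqref{far} elsewhere. So we may assume that $\kappa_1:=C_1\kappa\le\delta_0$, where $C_1$ is a large constant. There is $b\in\partial S$ with $|b-t|=\kappa$, and by symmetry we take $b=t+\kappa$. With $\alpha=\alpha_b$, we have $1\le\Delta\le Cn\kappa^{\alpha+1}$.

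We claim that, as matrices,
\begin{equation}\label{revd}
\Sigma(B(b,r))\le(1-c)\,\Sigma(B(b,2r)),\qquad\kappa_1\le r\le\delta_0 .
\end{equation}
On $[b-2r,b-r]$ the function $\psi$ is constant and $\rho\asymp r^\alpha$. So Proposition \ref{P-main} applies at the center $x_r$ of this interval, with $R=r/2$ and $r_0=Cr/C_1$. Choosing first $\eta$ small and then $C_1$ large, we get $\Theta(x_r,\eta r)\le1$. Thus $X=\Sigma(B(x_r,\eta r))$ has $\det X\ge3\eta^2r^2$. The matrix $X'=\Sigma(B(b,2r))$ satisfies $X\le X'$ and, by \eqref{univ}, $\det X'\le Cr^2$. The eigenvalues of $X'^{-1}X$ are therefore at most $1$, with product at least $c$. Hence $X\ge cX'$, and \eqref{revd} follows from $\Sigma(B(b,r))\le X'-X$.

Now split the integral defining $\cT(\tau,\kappa/2)$. The part where $x<b-\delta_0$ or $x'>b+\delta_0$ is bounded by \eqref{mactail}. By \eqref{Ksig} and \eqref{out}, the part where $b+\kappa_1<x'\le b+\delta_0$ is at most
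\[
C\int_{\kappa_1}^{\delta_0}\exp(\Delta-cnu^{\alpha+1})\frac{du}u,
\]
which is bounded if $C_1$ is large. In the remaining part, $x'\in B(b,\kappa_1)$. We decompose $b-x$ dyadically, with $r_j=2^j\kappa_1\le2\delta_0$. By \eqref{revd} and \eqref{univ}, this part is at most
\[
C\sum_{j\ge0}r_j^{-2}\big\langle\Sigma(B(b,r_j)),\Sigma(B(b,\kappa_1))\big\rangle\le C\sum_{j\ge0}(1-c)^j.\qedhere
\]
\end{proof}

\begin{proposition}\label{P-var}
Uniformly for $t\le t'$ in $S$ with $\kappa(t)\ge2\ell(t)$,
\[
\Cov(\cN(t),\cN(t'))=\frac{\Gamma(t,t')}{2\pi^2}+O(1).
\]
In particular, $\Var\cN(t)=L(t,1)/(2\pi^2)+O(1)$.
\end{proposition}

\begin{proof}
Write $\ell=\ell(t)$, $\kappa=\kappa(t)$ and $d=t'-t$. In Lemma \ref{L-cov}, the ranges $r<\ell$ and $r>\kappa/2$ contribute $O(1)$, by \eqref{weg} and Lemma \ref{L-tail}. Proposition \ref{P-main} gives $\int_\ell^{\kappa/2}\Theta(t,r)\,dr/r\le C$. Therefore
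\[
2\pi^2\Cov(\cN(t),\cN(t'))=\log\Big(2+\frac\kappa{d+\ell}\Big)+O(1).
\]
The functions $\ell(\cdot)$ and $\kappa(\cdot)$ are $1$-Lipschitz, so the right side is $\Gamma(t,t')+O(1)$.
\end{proof}

\subsection{Central limit theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
$(i)$ Put $v=\sqrt{L_k/(2\pi^2)}$, which we may assume to be large. By Lemma \ref{L-geo} $(iii)$, $L(t_k,v^2)=L_k+O(\log v)$. For $|\xi|\le v$, define $t$ by $nG(t)=k+\xi v$. Lemma \ref{L-geo} $(iv)$, with $m=v^2$, shows that $t\in B(t_k,\kappa(t_k)/2)$ and $L(t,1)=L_k+O(\log v)$. By Propositions \ref{P-mean} and \ref{P-var},
\[
\E\cN(t)=k+\xi v+O(1),\qquad\Var\cN(t)=v^2+O(\log v).
\]
The number of points in a set, for a determinantal process with Hermitian kernel, is distributed as a sum of independent Bernoulli variables \cite{HKPV06}. So the Berry--Esseen inequality gives
\[
\PP(X_k\le\xi)=\PP(\cN(t)\ge k)=\Phi\Big(\frac{\xi v+O(1)}{\sqrt{v^2+O(\log v)}}\Big)+O(v^{-1})=\Phi(\xi)+O(v^{-1}).
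\]
The range $|\xi|>v$ follows by monotonicity.

$(ii)$ Fix $\xi_1,\dots,\xi_p$. Put $v_i=\sqrt{L_{k_i}/(2\pi^2)}$, define $s_i$ by $nG(s_i)=k_i+\xi_iv_i$, and let $F_i=(\cN(s_i)-\E\cN(s_i))/v_i$. By Proposition \ref{P-mean},
\[
\{X_{k_i}\le\xi_i\}=\{-F_i\le\xi_i+o(1)\}.
\]
By Lemma \ref{L-geo} $(iii)$ and $(iv)$, the three ratios
\[
\frac{|s_i-t_{k_i}|}{\ell(t_{k_i})},\qquad \frac{\ell(s_i)}{\ell(t_{k_i})},\qquad\frac{\ell(t_{k_i})}{\ell(s_i)}
\]
are $O(v_i^2)$, and $\kappa(s_i)\asymp\kappa(t_{k_i})$. Hence $\Gamma(s_i,s_j)=\Gamma(t_{k_i},t_{k_j})+O(\log(v_iv_j))$. Proposition \ref{P-var} now gives $\Cov(F_i,F_j)\to\Lambda_{ij}$.

For $\zeta\in\R^p$, the function $f=\sum_i\zeta_iv_i^{-1}\one_{(-\infty,s_i]}$ tends to $0$ uniformly. By \eqref{stab} and \eqref{lap}, $\log\E\exp(\sum\zeta_iF_i)\to\frac12\sum\Lambda_{ij}\zeta_i\zeta_j$. Thus $(F_i)\to N(0,\Lambda)$, and the assertion follows.
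\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
In case $(i)$ we have $j\asymp n\rho(t_k)d_\cE(t_k)$ and $\kappa(t_k)\asymp d_\cE(t_k)$. So for $1\le m\ll j$,
\begin{equation}\label{lin}
L(t_k,m)=\log(j/m)+O(1),\qquad nG(t)-k=(1+o(1))\,n\rho(t_k)(t-t_k),
\end{equation}
the latter uniformly for $n\rho(t_k)|t-t_k|\le Cm$. In case $(ii)$ we have $\ell(t_k)\asymp n^{-1/(1+\alpha)}$, so $L_k=(1+\alpha)^{-1}\log n+O(1)$. Also, as $t\to b$,
\[
G(t)-G(b)\sim\frac{A}{1+\alpha}\operatorname{sgn}(t-b)|t-b|^{1+\alpha}.
\]
Both statements now follow from Theorem \ref{T1} $(i)$.
\end{proof}

\section{Moderate deviations}\label{S5}

We tilt by a smoothed counting function. For $t\in S$ and $r_0=\ell(t,m')$, let
\[
F_t=\frac1{2r_0}\int_{B(t,r_0)}\cN(\tau)\,d\tau=\sum_if_t(x_i).
\]
The function $f_t$ equals $1$ to the left of $B(t,r_0)$ and $0$ to the right of it, and is linear in between.

\begin{proposition}\label{P-tilt}
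If $r_0\le\kappa(t)/4$, then uniformly for $|s|\le m'-1$,
\[
\Var_{sf_t}F_t=\frac{L(t,m')}{2\pi^2}+O(1),\qquad
\log\E e^{s(F_t-\E F_t)}=\frac{s^2}{4\pi^2}\big(L(t,m')+O(1)\big).
\]
\end{proposition}

\begin{proof}
Let $\psi=sf_t$ and $\kappa=\kappa(t)$, so that $\Delta\le m'=\nu(B(t,r_0))$. Take $\tau<\tau'$ in $B(t,r_0)$, and put $d=\tau'-\tau\le\kappa/2$. For $r_0\le r\le\kappa/2$, Proposition \ref{P-main} gives
\[
\Theta(\tau,r)\le4\Theta(t,2r)\le C(r_0/r+r/\kappa)^c.
\]
For $r<r_0$ we use \eqref{univ}. By Lemmas \ref{L-cov} and \ref{L-tail},
\[
2\pi^2\Cov_\psi(\cN(\tau),\cN(\tau'))=\log(\kappa/r_0)+O\big(1+|\log(r_0/d)|\big).
\]
Averaging over $\tau$ and $\tau'$ proves the first formula. The second follows from \eqref{lap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} $(i)$]
Put $L=L(t_k,m)$, $s_n=2\pi^2m^2/L$ and $m'=mL^{-1/4}$. The hypotheses give $s_n\to\infty$ and $1+m/L\ll m'\ll m$. For fixed $\xi\in\R$, define $t(\xi)$ by $nG(t(\xi))=k+\xi m$. By Lemma \ref{L-geo} $(iv)$ and Proposition \ref{P-mean},
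\[
L(t(\xi),m')=L+O(\log L),\qquad \E F_{t(\xi)}=k+\xi m+o(m).
\]
For fixed $\zeta\in\R$, the number $s=\zeta s_n/m$ is $o(m')$. So Proposition \ref{P-tilt} yields
\[
\frac1{s_n}\log\E\exp\Big(\zeta s_n\frac{F_{t(\xi)}-k}m\Big)\to\zeta\xi+\frac{\zeta^2}2.
\]
By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ98}, the sequence $(F_{t(\xi)}-k)/m$ satisfies the $LDP(s_n,(x-\xi)^2/2)$.

Let $X=(nG(x_k)-k)/m$, so that $\{X>\xi\}=\{\cN(t(\xi))<k\}$. Since $m'\ll m$, for each $\delta>0$ and large $n$ we have
\[
F_{t(\xi-\delta)}\le\cN(t(\xi))\le F_{t(\xi+\delta)}.
\]
Therefore $\{F_{t(\xi+\delta)}<k\}\subset\{X>\xi\}\subset\{F_{t(\xi-\delta)}<k\}$. We use these inclusions and their complements, let $n\to\infty$, and then let $\delta\to0$. For every $\xi>0$ this gives
\[
\lim\frac1{s_n}\log\PP(X>\xi)=\lim\frac1{s_n}\log\PP(X\le-\xi)=-\frac{\xi^2}2.
\]
These limits imply the upper bound for closed sets. As $\xi^2/2$ is continuous and strictly increasing on $[0,\infty)$, they also imply the lower bound for open intervals, and hence for open sets.
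\end{proof}

Corollary \ref{C2} follows by taking $m=\gamma_n\sqrt{\log j/(2\pi^2)}$ and using \eqref{lin}, since then $s_n\sim\gamma_n^2/(1-\theta)$.

\section{Continuous potentials}\label{S6}

We now assume (C). Choose $\delta_0>0$ so that $\rho$ is positive and continuous on $I_4$, where $I_p$ is the closed $p\delta_0$-neighborhood of $I$. In this section we take $\cE=\emptyset$ and $\Omega=1-D$, and we replace $\kappa(t)$ by $\delta_0$ in all definitions. For $t,t'\in I_1$ and $m\ll n$, we then have $\ell(t,m)\asymp m/n$ and
\[
L(t,m)=\log\frac nm+O(1),\qquad\Gamma(t,t')=\log\frac n{1+n|t-t'|}+O(1).
\]
Also $\nu(J)\asymp n|J|$ for $J\subset I_4$. These facts take the place of Lemma \ref{L-geo}.

\begin{lemma}\label{L-C1}
Let $N=c_2n$, with $c_2$ small. There is a sequence $Y_n^*\to\infty$ such that conditions {\rm(a)}, {\rm(c)} and {\rm(d)} of Lemma \ref{L-micro} hold in the local coordinate at each point of $I_3$, for all $Y_0\le Y\le Y_n^*$. Moreover, \eqref{far} holds.
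\end{lemma}

\begin{proof}
The conditions become stronger as $Y$ increases, so it suffices to check them for each fixed $Y$ and large $n$. Condition (a) follows from the continuity of $\rho$.

Expansion in Legendre polynomials gives $\sup_J|Q|^2\le n^2|J|^{-1}\int_J|Q|^2$ for $Q\in\cP$ and any interval $J$. Taking $|J|=1/n$ and using the continuity of $V$, we get $\sup_S|Q|^2w_0\le e^{o(n)}\int|Q|^2w_0$. The maximum principle for $\log|Q|-\vf$ in $\C\setminus S$ extends this to
\[
|Q|^2e^{-2\vf}\le e^{o(n)}\int|Q|^2w_0\qquad\text{on }\C.
\]
This proves (c). It also gives $\sK(x,x)\le e^{\Delta+o(n)-nW(x)}$, which implies \eqref{far}.

Finally, the continuous functions $\int\log\max(|x-u|,\eta)\,d\mu(u)$ decrease to the continuous function $U(x)$ as $\eta\downarrow0$. By Dini's theorem, $\int\log^+(\eta/|x-u|)\,d\mu(u)\to0$ uniformly in $x$. So in the local coordinate, the integral in (d) is $o(n)$ for $\eta=1$, and (d) follows.
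\end{proof}

\begin{lemma}\label{L-C2}
Let $\psi=0$. For each $\delta>0$ there is $C_\delta$ such that, for large $n$ and $t,t'\in I_1$,
\[
|Z(t')-Z(t)|\le\delta n|t'-t|+C_\delta.
\]
Moreover, \eqref{weg} holds for $t\in I_1$.
\end{lemma}

\begin{proof}
Fix a large $Y$ and put $\eta=Y/n$. By Lemmas \ref{L-micro} and \ref{L-C1}, $|\lambda(x+iy)|\le C$ for $x\in I_2$ and $\eta\le y\le2\eta$. The imaginary part of \eqref{stj} reads
\[
\big|\pi(\Po_y*dZ)(x)-\tfrac12\partial_y\lambda(x+iy)\big|\le\frac1{2y}.
\]
Let $k_\eta$ be the average of $\Po_y$ over $y\in[\eta,2\eta]$. Averaging the last inequality gives $|k_\eta*dZ|\le Cn/Y$ on $I_2$. Since $k_\eta*\nu\le Cn$ there, it follows that $\E\#B(x,\eta)\le CY$ for $x\in I_2$. This contains \eqref{weg} and settles the case $|t'-t|\le\eta$.

Let $J=[t,t']$ have length at least $\eta$. Then $|\int(k_\eta*\one_J)\,dZ|\le Cn|J|/Y$, and
\[
|k_\eta*\one_J-\one_J|(x)\le\frac{C\eta|J|}{(\eta+|x-t|)(\eta+|x-t'|)}.
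\]
The measure $|dZ|$ has total mass at most $2n$, and gives mass at most $CY$ to each subinterval of $I_2$ of length $\eta$. Hence
\[
|Z(t')-Z(t)|\le Cn|J|/Y+CY\log(2+n|J|),
\]
with $C$ independent of $Y$. Choosing $Y$ large proves the lemma.
\end{proof}

\begin{proposition}\label{P-C}
For $t,t'\in I_1$, Proposition \ref{P-var} holds with error $o(\log n)$ in place of $O(1)$. If $m'\ll n$, Proposition \ref{P-tilt} holds with error $o(\log(n/m'))$ in place of $O(1)$.
\end{proposition}

\begin{proof}
Let $x\in I_2$ and $R\le\delta_0$. In the proof of Lemma \ref{L-win}, replace $q$ by $\min(q,Y_n^*)$, and take $N=c_2n$ and $N_1=c_3nR$, with $c_3$ small. Condition (b) holds as before, and (a), (c), (d) hold by Lemma \ref{L-C1}. As $0\le\Omega\le1$, no bound on $\lambda$ is needed. So Lemma \ref{L-win} holds with an additional term $C(Y_n^*)^{-c}$.

The proof of Proposition \ref{P-main} then gives, under its hypotheses and for $t\in I_1$,
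\[
\Theta(t,r)\le C(r_0/r+r/R)^c+\ve_n,
\]
where $\ve_n\to0$ depends only on $V$ and $I$. The bound $\cT(\tau,\delta_0/2)\le C$ is a case of \eqref{mactail}, which uses only \eqref{univ} and \eqref{far}. These two bounds and \eqref{weg} are all that the proofs of Propositions \ref{P-var} and \ref{P-tilt} use beyond Section \ref{S2}. The term $\ve_n$ adds $O(\ve_n\log n)$ to the first estimate and $O(\ve_n\log(n/m'))$ to the second.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3} $(ii)$]
For $1\ll m\ll n$ and fixed $\xi$, put
\[
t(\xi)=\bar t_k+\frac{\xi m}{n\rho(t_k)},
\]
which lies in $I_1$ for large $n$. By Lemma \ref{L-C2} and the continuity of $\rho$,
\begin{equation}\label{meanC}
\E\cN(t(\xi))=k+\xi m+o(m),
\end{equation}
locally uniformly in $\xi$.

For Theorem \ref{T2}, take $m=\sqrt{\log n/(2\pi^2)}$, and let $s_i$ be the point $t(\xi_i)$ associated with $k_i$. Lemma \ref{L-C2} shows that $1+n|\bar t_{k_i}-\bar t_{k_j}|\asymp1+|k_i-k_j|$. Hence $\Gamma(s_i,s_j)/\log n\to1-\theta_{ij}$. By Proposition \ref{P-C}, \eqref{stab} and \eqref{lap}, the vector with entries $(\cN(s_i)-\E\cN(s_i))/m$ converges to $N(0,\Lambda)$. Since $\{x_{k_i}\le s_i\}=\{\cN(s_i)\ge k_i\}$, the theorem follows from \eqref{meanC}.

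For Theorem \ref{T3} $(ii)$, put $L=\log(n/m)$, $s_n=2\pi^2m^2/L$ and $m'=mL^{-1/4}$. By \eqref{meanC}, Proposition \ref{P-C} and the G\"artner--Ellis theorem, $(F_{t(\xi)}-k)/m$ satisfies the $LDP(s_n,(x-\xi)^2/2)$. The last paragraph of the proof in Section \ref{S5} now applies with $X=n\rho(t_k)(x_k-\bar t_k)/m$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L-geo}]
$(i)$ Since $\cE$ is finite, at least half of $J\cap S$, in measure, lies at distance at least $c|J|$ from $\cE$. For $u'$ in this part, $u\in qJ$ and $b\in\cE$, we have $|u-b|\le Cq|u'-b|$. Thus $\rho(u)\le Cq^{M-1}\rho(u')$, and we integrate over $u'$. An interval centered in $S$ either contains $S$ or satisfies $|J\cap S|\ge c|J|$.

$(ii)$ We may assume that $q\ge2$, that $J$ meets $S$, and that $qJ$ does not contain $S$. Then $|qJ|\le4\operatorname{diam}S$, and therefore $|qJ\cap S|\ge c|qJ|$. By $(i)$, applied to $qJ$, we get $\mu(J)\le C\mu(qJ)/q$.

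$(iii)$ This follows from $(ii)$.

$(iv)$ Let $r=\ell(t,m)$ and $1\le q\le\kappa(t)/r$. By $(i)$, each of the intervals $[t-qr,t]$ and $[t,t+qr]$ has $\nu$-mass at least $cqm$. So $|t'-t|\le Cr$, and hence $\ell(t',m)\le Cr$. Again by $(i)$, the density of $\nu$ on $B(t',r)$ is at most $Cm/r$, whence $\ell(t',m)\ge cr$. The last assertion follows from $(iii)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-apr}]
$(i)$ The function $f=|Q|^{1/2}e^{-\vf/2}$ is continuous on $\C$, subharmonic off $S$, and vanishes at infinity. By the maximum principle it suffices to treat $|z|\le C_0$. Let $\omega_z$ be the density of the harmonic measure of $(\C\cup\{\infty\})\setminus S$ at $z$. H\"older's inequality gives
\[
f(z)^4\le\Big(\int_Sf\omega_z\Big)^4\le\|\omega_z\|_{4/3}^4\int_S|Q|^2w_0 .
\]
On a component $[a,b]$ of $S$, the function $\omega_z$ is at most the corresponding density for the complement of $[a,b]$. The latter is explicit, and gives
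\[
\omega_z(s)\le\frac{|(z-a)(z-b)|^{1/2}}{\pi|z-s|\sqrt{(s-a)(b-s)}}
\le\frac C{|z-s|}+\frac C{|z-s|^{1/2}\min(s-a,b-s)^{1/2}}.
\]
With $d=\dist(z,S)$, we have $|z-s|\ge\max(d,|s-\re z|)$. Integrating, we find $\int\omega_z^{4/3}\le Cd^{-1/3}$, which proves $(i)$. In particular, $\lambda\le C$ on bounded subsets of $\C^+$ when $\psi=0$.

$(iii)$ By the last remark we may assume that $y\le\kappa(x)/2$. Let $\int|Q|^2w_0=1$ and $F=Qe^{-g}$. Apply Cauchy's formula in the half-disc with center $x$ and radius $\kappa(x)$. Using the Cauchy--Schwarz inequality on the diameter and $(i)$ on the arc, we get $|F(x+iy)|\le(4\pi y)^{-1/2}+C\kappa(x)^{-1/2}$. This gives $(iii)$.

$(ii)$ Only the lower bound for $\lambda(z)$, $z=x+iy$, remains. By Lemma \ref{L-geo} $(ii)$, after multiplying $r$ by a constant we may assume that $\nu(B(x,r/2))\ge4$. Let $J=B(x,r)$. By Lemma \ref{L-geo} $(i)$, the probability measure $\one_J\nu/\nu(J)$ has density at most $C/r$. Let $S_i$ be the components of $S$, and set
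\[
\nu'=\Big(1-\frac{\one_J}{\nu(J)}-\sum_i\theta_i\frac{\one_{S_i}}{\nu(S_i)}\Big)\nu,
\]
where $\theta_i\in[0,1)$ is chosen so that $\nu'(S_i)$ is an integer. Then $\nu/2\le\nu'\le\nu$, and $\nu'$ has mass at most $n-1$. Its potential $\tilde\vf(\zeta)=\int\log|\zeta-u|\,d\nu'(u)$ satisfies
\begin{equation}\label{pot}
\tilde\vf(s)\le\vf(s)-\log(r+|s-x|)+C\quad(s\in\R),\qquad\tilde\vf(z)\ge\vf(z)-\log r-C.
\end{equation}
Divide $S$ into intervals $J_j$ of $\nu'$-mass one, and let $\xi_j$ be their barycenters with respect to $\nu'$. Let $Q(\zeta)=\prod_j(\zeta-\xi_j)\in\cP$. Then
\[
\log|Q(\zeta)|-\tilde\vf(\zeta)=\sum_je_j(\zeta),\qquad e_j(\zeta)=\int_{J_j}\log\frac{|\zeta-\xi_j|}{|\zeta-u|}\,d\nu'(u).
\]

We claim that, for every real $s$,
\begin{equation}\label{sum}
\sum_j(|J_j|/d_j)^2\le C,\qquad d_j=|J_j|+\dist(s,J_j).
\end{equation}
The intervals with $2^{p-1}<d_j\le2^p$ lie in $B_p=B(s,2^p)$. Each of them satisfies $\nu(B_p)\le C(2^p/|J_j|)^M$, by Lemma \ref{L-geo} $(i)$. Their total length is at most $2^{p+1}$, so together they contribute at most $C\nu(B_p)^{-1/M}$. Starting from the first nonempty group, $\nu(B_p)$ is at least $1$, and by Lemma \ref{L-geo} $(ii)$ it grows geometrically until $B_p\supset S$. After that, at most two more groups are nonempty. This proves \eqref{sum}.

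If $\dist(\zeta,J_j)\ge|J_j|$, Taylor's formula at $\xi_j$ gives $|e_j(\zeta)|\le|J_j|^2/\dist(\zeta,J_j)^2$, because the linear term vanishes. By \eqref{sum} with $s=\re\zeta$, these terms have a bounded sum, and only boundedly many other indices $j$ remain.

For the remaining indices, $e_j(\zeta)\le C$, since the density of $\nu'$ on $J_j$ is at most $C/|J_j|$. If $\zeta=z$, they also satisfy $|J_j|\le Cr$. Indeed, if $|J_j|>r$, then $J\subset5J_j$, and so $4\le\nu(J)\le Cr/|J_j|$. Hence $e_j(z)\ge\log(y/(2|J_j|))\ge-C-\log(r/y)$.

Combining these estimates with \eqref{pot}, we obtain
\[
\int|Q|^2w_0\le\frac Cr,\qquad|Q(z)|^2e^{-2\vf(z)}\ge\frac c{r^2}\Big(\frac yr\Big)^C.
\]
Therefore $\lambda(z)\ge-C-C\log(r/y)$.
\end{proof}

\end{document}
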